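# Singular core components and the symplectic cohomology of semiprojective holomorphic symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Živanović bounded the symplectic cohomology of a weight-one semiprojective holomorphic symplectic manifold $M$ from below, using certain smooth components of its core. We extend the bound to a large class of singular components. We deduce that $H^*(M)\to SH^*(M)$ is injective, over every field, for all Nakajima quiver varieties without edge loops, all moduli spaces of Higgs bundles of coprime rank and degree, and all Hilbert schemes of points on cotangent bundles of curves. We also show that injectivity fails in general: there are weight-one fourfolds with $b_4$ arbitrarily large and $SH^4$ of dimension one in characteristic two.

## 1. Introduction

### Setting

Following [Z], a *weight-one SHS manifold* is a smooth connected quasi-projective variety $M$ with a holomorphic symplectic form $\omega_{\mathbb C}$ and an algebraic $\mathbb C^*$-action such that $\omega_{\mathbb C}$ has weight one, the fixed locus is compact, and $\lim_{t\to0}t\cdot x$ exists for every $x$.

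Let $F_1,\dots,F_m$ be the components of the fixed locus, and put
$$L_i=\{x:\lim_{t\to\infty}t\cdot x\in F_i\}.$$
This is an affine bundle over $F_i$, whose real rank we denote by $\mu_i$. We recall the following from [Z, §1].

* The *core* $\mathfrak L=\bigsqcup L_i$ is a compact Lagrangian subvariety and a deformation retract of $M$. Its irreducible components are the closures $\overline{L_i}$.
* $b_k(M)=\sum_i b_{k-\mu_i}(F_i)$, and the corresponding decomposition of homology holds over $\mathbb Z$.
* The $\mathbb R_+$-action is the Liouville flow of a primitive $\lambda$ of $\operatorname{Re}\omega_{\mathbb C}$. This makes $M$ a Liouville manifold with $c_1=0$ and skeleton $\mathfrak L$.

We order the $F_i$ so that every $\mathfrak L_i=L_1\cup\dots\cup L_i$ is closed. Ordering by the value of a moment map achieves this, but any such order is allowed.

Coefficients lie in a field $\Bbbk$. If $\operatorname{char}\Bbbk\ne2$, the signs in the symplectic cohomology $SH^*(M)$ depend on a background class $\kappa\in H^2(M;\mathbb Z/2)$, as in [Z, Remark 6.1]. We write $c^*:H^*(M)\to SH^*(M)$ for the canonical map.

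### Previous results

A core component is *minimal* if it is fixed by a weight-one contracting action that commutes with the given one. Minimal components are smooth. Živanović [Z, Theorem 1.17] proved
$$\dim SH^k(M)\ \ge\ \operatorname{rank}\big(c^*|_{H^k(M)}\big)\ \ge\sum_{\overline{L_i}\text{ minimal}} b_{k-\mu_i}(F_i).\tag{1}$$
In particular, $c^*$ is injective if all components are minimal.

The proof uses Seidel's closed–open map to a closed exact Lagrangian submanifold [Se]. It therefore extends to other smooth components, but not to singular ones. I know of no stronger general bound. Complete computations of $SH^*$ are known in cases with smooth core components, such as cotangent bundles [Ab] and Du Val resolutions of types A and D [EL]. A sheaf-theoretic description of the wrapped Fukaya category is given in [GPS] and applied to Higgs moduli spaces in [Sh].

### New results

In §3 we define when a core component is *presented*. Roughly, this means that it arises, modulo earlier components, by symplectic reduction of a smooth Lagrangian in an auxiliary manifold. The reduction need not be transverse, and the auxiliary manifold need not be convex or complete.

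**Theorem A.** For every weight-one SHS manifold and every $k$,
$$\operatorname{rank}\big(c^*|_{H^k(M)}\big)\ \ge\sum_{\overline{L_i}\text{ presented}} b_{k-\mu_i}(F_i).$$
A component is presented whenever its normalisation $\nu:\widetilde L\to M$ is an immersion of a smooth variety and, if $\operatorname{char}\Bbbk\neq2$, $w_2(\widetilde L)=\nu^*\kappa$.

Under the coefficient conventions of [Z], this contains (1). Our main result is that for the following families every component is presented, however singular it is.

**Theorem B.** Let $\Bbbk$ be any field, and let $M$ be one of the following, with its standard weight-one action:

1. a Nakajima quiver variety of a quiver without edge loops, for a generic stability parameter;
2. the moduli space of stable Higgs bundles of coprime rank and degree on a smooth projective curve of genus $g\ge2$;
3. $\operatorname{Hilb}^n(T^*\Sigma)$, for a smooth projective curve $\Sigma$.

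Let $\kappa$ be the standard background class, recalled in §4. Then $c^*:H^*(M)\to SH^*(M)$ is injective. In particular, $\dim SH^k(M)\ge b_k(M)$ for all $k$.

This is the largest possible rank for $c^*$. Here are two comparisons with (1).

* For Higgs bundles, the only minimal component is the moduli space of stable bundles, because that space admits no nontrivial $\mathbb C^*$-action [NR]. So (1) gives $1$ in the middle degree. Theorem B gives the number of components of the nilpotent cone, which is $g$ already in rank two.
* Springer fibres of type A are cores of quiver varieties [Maf], and they generally have singular components. In the middle degree Theorem B gives the number of all standard Young tableaux of the given shape.

Theorem B suggests that $c^*$ might always be injective. This is false, and even the numerical inequality fails.

**Theorem C.** Let $\operatorname{char}\Bbbk=2$, the convention of [Z] for general SHS manifolds. Let $S$ be the Hirzebruch surface $\mathbb F_4$. For every $\ell\ge1$ there is a weight-one SHS manifold $M$ of complex dimension four with
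$$b_4(M)=\ell+1,\qquad SH^*(M)\cong SH^*(T^*S).$$
In particular, $\dim SH^4(M)=1$.

### Tools

We use the standard transversality, gluing and compactness theory for Floer curves and for quilts with a fixed domain [MS, WW1]. We also use that relative spin structures orient these moduli spaces compatibly with gluing [WW2]. No strip-shrinking limit is taken. The small-energy argument in §2 is in the spirit of Chekanov [Ch].

The auxiliary spaces in §5 are the flag spaces of Lusztig [Lu] and Laumon [La]. Algebraic relatives of our use of them are the generation theorems in [SV, SS] and the work on characteristic cycles in [Yu]. Microlocal sheaf theory is used only for Theorem C.

## 2. A closed–open argument for singular Lagrangians

In this section $(M,\lambda)$ is any Liouville manifold with $w_2(M)=0$, and $\mathfrak L$ is its skeleton. Dimensions are real.

**Definition 2.1.** A *presentation* is a quadruple $(U,C,q,P)$ with the following properties.

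* **(P1)** $(U,d\lambda_U)$ is an exact symplectic manifold, and $C,P\subset U$ are submanifolds, closed as subsets. The submanifold $P$ is an exact Lagrangian. The smooth map $q:C\to M$ satisfies $q^*\lambda=\lambda_U|_C$, and $2\dim C=\dim U+\dim M$.
* **(P2)** $\Lambda=P\cap C$ is compact and $q(\Lambda)\subset\mathfrak L$.
* **(P3)** If $\operatorname{char}\Bbbk\ne2$, then $P$ and $C$ are orientable, $w_2(U)=0$, and some $\kappa_U\in H^2(U;\mathbb Z/2)$ satisfies
$$w_2(P)=\kappa_U|_P,\qquad w_2(C)=\kappa_U|_C+q^*\kappa.$$

The graph of $q$ is then an exact Lagrangian in $U^-\times M$. The kernel of $dq$ lies in the symplectic orthogonal of $TC$, and equals it by a dimension count. Hence
$$P\text{ is transverse to }C\text{ at }p\iff T_pP\cap\ker dq_p=0.\tag{2}$$

**Proposition 2.2.** Fix a presentation, a compact neighbourhood $N'$ of $\Lambda$, and $\alpha\in\ker c^*$. Let $P'$ be obtained from $P$ by a sufficiently $C^\infty$-small Hamiltonian isotopy supported in $N'$, and suppose that $P'$ is transverse to $C$. Then the closed manifold $\Lambda'=P'\cap C$ has an orientation for which
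$$\int_{\Lambda'}q^*\alpha\cup b=0\qquad\text{for all }b\in H^*(P').$$

*Proof.* Choose a compact $N\subset U$ with $N'\subset\operatorname{int}N$. Let $R$ be the radial coordinate on $M\setminus\mathfrak L$, extended by zero on $\mathfrak L$. Normalise it so that $q(C\cap N)\subset\{R<1\}$. Fix compatible almost complex structures $J_U$ and $J_M$, with $J_M$ of contact type on $\{R\ge1\}$.

Our conventions are $d\lambda(\cdot,X_H)=dH$ and
$$\mathcal A_H(x)=-\int x^*\lambda+\int H_t(x)\,dt.$$
Inputs lie at $s=+\infty$.

We consider pairs of solutions of Floer equations: a map $v$ to $U$, defined for $-w\le s\le0$, and a map $u$ to $M$, defined for $s\geq 0$. They satisfy
$$v(-w,t)\in P',\qquad v(0,t)\in C,\qquad q(v(0,t))=u(0,t).\tag{3}$$
Their energy is $E=\int|\partial_sv|^2+\int|\partial_su|^2$. The main point is to keep $v$ inside $N$.

**Step 1: a local statement, independent of $\alpha$.** Take $w=1$ and consider pairs
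$$v:[-1,0]\times[-1,1]\to N,\qquad u:[0,1]\times[-1,1]\to\{R\le1\}$$
satisfying (3). Allow domain-dependent almost complex structures and Hamiltonian terms. The *reference data* are $J_U$, $J_M$, zero Hamiltonians, and $P'=P$.

We claim that there are $\hbar>0$ and a $C^\infty$-neighbourhood $\mathcal N$ of the reference data such that every solution with data in $\mathcal N$ and $E<\hbar$ satisfies
$$v([-1,0]\times\{0\})\subset N'.$$

Otherwise there is a sequence of counterexamples whose data converge to the reference data and whose energies tend to zero. The folded map $(v(-s,t),u(s,t))$ on $[0,1)\times(-1,1)$ has Lagrangian boundary on the graph of $q$. The map $v$ on $[-1,0)\times(-1,1)$ has Lagrangian boundary on $P'$. The images lie in fixed compact sets, and there is no energy for bubbling. By [MS, Chapter 4], a subsequence converges locally uniformly on both domains to constant maps.

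So $v$ converges uniformly on $[-1,0]\times\{0\}$ to a point lying on both $P$ and $C$. That point belongs to $\Lambda\subset\operatorname{int}N'$, which is a contradiction.

**Step 2: the Hamiltonian.** Put $\delta=\hbar/7$. The group $SH^*(M)$ is the direct limit of Floer cohomologies over increasing slopes, and $c^*$ is induced by the PSS maps. So there is a slope $a$, not a Reeb period, such that $\mathrm{PSS}(\alpha)=0$ in $HF^*(H)$ for every admissible $H$ of slope $a$.

Choose a nondegenerate $H^1\ge0$ equal to $aR$ on $\{R\ge1\}$. Let $\psi$ be the Liouville flow and put
$$H=\varepsilon\, H^1\circ\psi^{-\log\varepsilon}.$$
This Hamiltonian equals $aR$ on $\{R\ge\varepsilon\}$, and its actions are $\varepsilon$ times those of $H^1$. For small $\varepsilon$ we therefore have
$$H<\delta\ \text{ on }S^1\times\mathfrak L,\qquad |\mathcal A_H(x)|<\delta\ \text{ for every one-periodic orbit }x.\tag{4}$$
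Choose a regular $J_t$, very close to $J_M$ and equal to it on $\{R\geq1\}$.

**Step 3: the width.** By (P2) and (4), the compact set
$$\{p\in C\cap N:\max_tH_t(q(p))\ge\delta\}$$
is disjoint from $P$. So there is a constant $B$ such that, for all $P'$ close enough to $P$,
$$H_t(q(p))\le\delta+B\operatorname{dist}(p,P'\cap N)^2\qquad(p\in C\cap N).\tag{5}$$

Let $\beta$ be a nonincreasing smooth function with $\beta(s)=1$ for $s\le-1$ and $\beta(s)=0$ for $s\ge0$. Put $\beta_r(s)=\beta(s-r)$ for $0\le r<\infty$, and $\beta_\infty=1$. Let $\mathcal M_r$ be the space of finite-energy pairs
$$v:[-w,0]\times S^1\to\operatorname{int}N,\qquad u:[0,\infty)\times S^1\to M$$
that satisfy (3) and
$$\partial_sv+J_U\partial_tv=0,\qquad \partial_su+J\big(\partial_tu-\beta_r(s)X_H\big)=0.$$
Here $J$ is close to $J_M$, equals $J_t$ for $s\le r-1$, and equals $J_M$ for $s\ge r$ and on $\{R\ge1\}$. For $r<\infty$, the map $u$ extends over $s=\infty$. For $r=\infty$, it converges to an orbit $x$.

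Fix $0<w<1/2$ so small that:

* $Bw\le1/2$;
* after dilation by $1/w$, the data on every rectangle $[-w,w]\times[t_0-w,t_0+w]$ lie in $\mathcal N$, for every $r$.

The second condition can be met because the dilation multiplies the Hamiltonian term by $w$.

For transversality, add small generic $(r,s,t)$-dependent Hamiltonians to the two equations. Take them supported in $(-w,0)\times S^1\times N$ and in $(0,1)\times S^1\times\{R<1\}$, zero at $r=0$, and independent of $r$ for large $r$. Choose them so small that the dilated data stay in $\mathcal N$ and that they contribute at most $\delta$ to the energy identity.

**Step 4: compactness.** Since $\beta_r'\le0$, the maximum principle [Se, §3] confines $u$ to $\{R\le1\}$.

Apply Stokes' theorem to both pieces. The integrals of the primitives along the seam $s=0$ cancel, because $q^*\lambda=\lambda_U|_C$. The integral along $s=-w$ vanishes by exactness. Since $\beta_r'H\le0$, we obtain
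$$E\le-\mathcal A_H(x)+\int_{S^1}H_t(u(0,t))\,dt+\delta,$$
where the first term is omitted if $r<\infty$.

By the Cauchy–Schwarz inequality,
$$\operatorname{dist}(v(0,t),P'\cap N)^2\le w\int_{-w}^0|\partial_sv|^2\,ds.$$
Together with (4) and (5), this gives $E\le3\delta+BwE$. Hence
$$E\le6\delta<\hbar.$$

By Step 1, the image of $v$ lies in the compact set $N'\subset\operatorname{int}N$. Exactness excludes sphere bubbles, and also disc bubbles on $P'$ or on the graph of $q$. So the moduli spaces are compact up to Floer breaking in $M$ at the cylindrical end. Such breaking can occur only when $r=\infty$ or $r\to\infty$.

**Step 5: the space $\mathcal M_0$.** At $r=0$ there are no Hamiltonian terms. Every solution has zero energy and is constant, so $\mathcal M_0=\Lambda'$.

The same energy argument applies to the linearised equation at a constant solution $p$. Its kernel is therefore $T_pP'\cap T_pC$, of dimension $\frac12\dim M$. The Maslov index is zero, so the Fredholm index is
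$$\tfrac12\dim M\cdot\chi(\text{disc})+\tfrac12\dim U\cdot\chi(\text{annulus})=\tfrac12\dim M.$$
Thus $\mathcal M_0$ is regular.

If $\operatorname{char}\Bbbk\neq2$, condition (P3) supplies relative spin structures that orient all our moduli spaces coherently. We give $\Lambda'$ the resulting orientation. In characteristic two we use its mod $2$ fundamental class.

**Step 6: counting.** Represent $\alpha$ and $b$ by Morse cocycles for generic exhausting Morse functions on $M$ and $P'$. Only finitely many ascending manifolds meet the compact sets that contain our curves.

Let $\varphi(x)$ count the rigid elements of $\mathcal M_\infty$ that are asymptotic to $x$ and have $v(-w,0)$ constrained by $b$. The ends of the one-dimensional moduli spaces show that the functional $\varphi:CF^*(H)\to\Bbbk$ vanishes on coboundaries.

Now consider the one-dimensional part of $\bigcup_{r<\infty}\mathcal M_r$, with $v(-w,0)$ constrained by $b$ and $u(\infty)$ constrained by $\alpha$. Ends caused by Morse breaking cancel, because both constraints are cocycles. The ends with $r\to\infty$ count $\varphi(\mathrm{PSS}(\alpha))$. By Step 5, the boundary at $r=0$ counts $\pm\int_{\Lambda'}q^*\alpha\cup b$. Since $\mathrm{PSS}(\alpha)$ is a coboundary, this integral vanishes. ∎

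## 3. Proof of Theorem A

**Definition 3.1.** The component $\overline{L_i}$ is *presented* if there is a presentation such that:

* **(a)** $q(\Lambda)\subset\mathfrak L_i$;
* **(b)** $P$ is transverse to $C$ along $\Lambda^\circ=\Lambda\cap q^{-1}(L_i)$, and $q:\Lambda^\circ\to L_i$ is bijective;
* **(c)** $H^*(P)\to H^*(\Lambda^\circ)$ is surjective.

By (2), the map in (b) is a diffeomorphism. We use it to identify $\Lambda^\circ$ with $L_i$.

Filter the kernel of $c^*$ in degree $k$ by
$$K_i=\{\alpha\in H^k(M):c^*\alpha=0,\ \alpha|_{\mathfrak L_i}=0\}.$$
Then $K_0$ is the whole kernel and $K_m=0$. The quotient $K_{i-1}/K_i$ embeds in the image of $H^k_c(L_i)\to H^k(\mathfrak L_i)$. By the Thom isomorphism its dimension is at most $b_{k-\mu_i}(F_i)$. Since $b_k(M)=\sum_i b_{k-\mu_i}(F_i)$, it suffices to show that $K_{i-1}=K_i$ when $\overline{L_i}$ is presented.

Let $\alpha\in K_{i-1}$. It vanishes on some open neighbourhood $O$ of $\mathfrak L_{i-1}$, so it lifts to $H^k(M,O)$. The lift restricts to a class $a\in H^k_c(L_i)$ supported on the compact set $T=L_i\setminus O$. The image of $a$ in $H^k(\mathfrak L_i)$ is $\alpha|_{\mathfrak L_i}$.

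Choose a connected, relatively compact open set $T'\subset L_i$ containing $T$. All non-transverse points of $P\cap C$ lie in the compact set $\Lambda\setminus\Lambda^\circ$. This set is disjoint from the closed set
$$(C\setminus q^{-1}(O))\cup\overline{T'}.$$
So we can make $P$ transverse to $C$ by an arbitrarily small Hamiltonian isotopy supported near $\Lambda\setminus\Lambda^\circ$ and away from that closed set.

Then $T'$ is an open subset of $\Lambda'$, and $\Lambda'\setminus q^{-1}(O)=T$. Since $T'$ is connected, the orientation from Proposition 2.2 agrees on $T'$ with the complex orientation up to a single sign. Therefore
$$0=\int_{\Lambda'}q^*\alpha\cup b=\pm\int_{L_i}a\cup b\qquad\text{for all }b\in H^*(P')\cong H^*(P).$$
By (c) and Poincaré duality, $a=0$. Thus $\alpha\in K_i$, and the inequality follows.

Finally, suppose that $\nu:\widetilde L\to M$ is as in Theorem A. The Liouville field is tangent to $L_i$, so $\nu^*\lambda=0$. Extend $\nu$ to a local symplectomorphism $q:U\to M$, where $U$ is a disc neighbourhood of the zero section in $T^*\widetilde L$. Take $C=U$, $\lambda_U=q^*\lambda$, $P=\widetilde L$ and $\kappa_U=q^*\kappa$.

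Only (c) needs checking. Let $p:L_i\to F_i$ be the projection. The closure of its graph in $\widetilde L\times F_i$ defines a map $H^*(F_i)\to H^*(\widetilde L)$. Its composite with restriction to $L_i$ is the isomorphism $p^*$. This proves (c). ∎

## 4. Presentations from proper maps

Let $G$ be a connected complex reductive group acting on a smooth quasi-projective variety $X$, with moment map $\mu:T^*X\to\mathfrak g^*$. Suppose that there are an invariant open set $\widetilde M\subset\mu^{-1}(0)$ and a principal $G$-bundle $\pi:\widetilde M\to M$, such that $\pi^*\lambda$ is the real part of the tautological form.

Equivariant vector bundles on $X$ induce bundles on $M$. The *standard background class* is $\kappa=c_1(TX)\bmod2$.

Let $f:Y\to X$ be a proper equivariant morphism, with $Y$ smooth and quasi-projective. For $z=(x,\xi)\in\widetilde M$, define the closed subscheme
$$\Phi(z)=\{y\in f^{-1}(x):df_y^*\xi=0\}$$
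of the scheme-theoretic fibre.

**Proposition 4.1.** Suppose that for every $i$ we have such a map $f_i:Y_i\to X$ and a number $e(i)$, with the following properties.

1. If $\Phi_i(z)\ne\emptyset$, then $\pi(z)\in L_i$, or $\pi(z)\in L_j$ for some $j$ with $e(j)<e(i)$.
2. If $\pi(z)\in L_i$, then $\Phi_i(z)$ is a single reduced point.
3. The resulting equivariant map $\pi^{-1}(F_i)\to Y_i$ induces a surjection $H_G^*(Y_i)\to H^*(F_i)$.

Then, if the components are ordered by increasing $e$, all of them are presented. Hence $c^*$ is injective.

*Proof.* Fix $i$ and write $Y=Y_i$. By Sumihiro's theorem, $Y$ has a locally closed equivariant embedding in a projective space $\mathbb P$. Since $f$ is proper, $Y$ is a closed submanifold of $Z=X\times\mathbb P$.

Let $\Theta\subset T^*Z$ be the zero level of the moment map. It contains the conormal bundle $T^*_YZ$. It also contains $\widetilde C=\widetilde M\times\mathbb P$, where $\mathbb P\subset T^*\mathbb P$ is the zero section. Since $G$ acts freely on $\widetilde C$, the set $\Theta$ is smooth near $\widetilde C$. Its null directions there are the tangent spaces to the $G$-orbits. The quotient $\Theta/G$ need not be Hausdorff, so we use a slice.

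Let $G_c\subset G$ be a maximal compact subgroup, and put $C=\widetilde C/G$. Choose a reduction $C_c\subset\widetilde C$ of the principal bundle $\widetilde C\to C$ to $G_c$. Along $C_c$, choose a $G_c$-invariant complement to $T\widetilde C$ in $T\Theta$. Exponentiating a small disc bundle in this complement gives a $G_c$-invariant submanifold $U_c\subset\Theta$ with
$$T_p\Theta=T_pU_c\oplus\sqrt{-1}\,\mathfrak g_c\cdot p\qquad(p\in U_c).$$

The null directions of $U_c$ are then the $G_c$-orbits. So the real tautological form descends to a primitive $\lambda_U$ of a symplectic form on $U=U_c/G_c$. This manifold contains $C=C_c/G_c$ as a closed submanifold. The projection $q:C\to M$ is a $\mathbb P$-bundle, and $q^*\lambda=\lambda_U|_C$.

Since $T^*_YZ$ is $G$-invariant, it is transverse to $U_c$ in $\Theta$. Hence
$$P=(T^*_YZ\cap U_c)/G_c$$
is a Lagrangian submanifold on which $\lambda_U$ vanishes. This gives (P1).

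The fibre of $\Lambda=P\cap C$ over $\pi(z)$ is $\Phi_i(z)$, and the Zariski tangent space of that scheme is $TP\cap\ker dq$. Hypothesis 1 and properness of $q$ give (P2). Hypothesis 2 and (2) give (b). The map in hypothesis 3 factors as
$$H^*_G(Y)\to H^*(P)\to H^*(L_i)\cong H^*(F_i),$$
which gives (c).

Order the components by $e$. The compact set $q(\Lambda)$ contains $L_i$ and lies in $\mathfrak L_i$. This gives (a), and it shows inductively that every $\mathfrak L_i$ is closed.

For (P3), there are isomorphisms of real vector bundles
$$TP\oplus\mathfrak g\cong TZ,\qquad TU\oplus\mathfrak g\oplus\mathfrak g^*\cong TZ\oplus T^*Z,\qquad TC\cong q^*TM\oplus T\mathbb P.$$
Here equivariant bundles stand for the bundles they induce. The adjoint bundle $\mathfrak g$ has trivial determinant, and $w_2(M)=0$. So (P3) holds with $\kappa_U=c_1(TZ)\bmod2$. ∎

## 5. Proof of Theorem B

In each case the fixed locus is a disjoint union of open and closed pieces indexed by discrete types. We verify hypotheses 1–3 of Proposition 4.1 for these pieces. In §5.2 and §5.3 the varieties $Y$ are connected, so hypothesis 3 in degree zero shows that each nonempty piece is connected. In §5.4 connectedness is evident.

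### 5.1. The diagonal argument

For hypothesis 3 in the first two families we use the method of Ellingsrud–Strømme and Beauville [ES, Be]. For quiver varieties, compare [Na, §7].

In these cases a fixed piece $F$ is a smooth projective fine moduli space of graded stable objects of one type. These are graded modules over a preprojective algebra, or graded Higgs bundles. On $F\times F$ there is a perfect complex $\mathcal E$, the degree-preserving part of the usual self-dual deformation complex. Its fibres have cohomology in degrees $0,1,2$, and:

* $H^0(\mathcal E_{z,z'})$ is the space of graded homomorphisms $z\to z'$;
* $H^1(\mathcal E_{z,z})=T_zF$;
* $H^2(\mathcal E_{z,z'})$ is dual to the space of homomorphisms $z'\to z$ that shift the grading by one.

**Lemma 5.1.** If $\mathcal E$ has constant rank and its Chern classes are pulled back from $H^*_{G\times G}(Y\times Y)$, then $H^*_G(Y)\to H^*(F)$ is surjective.

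*Proof.* A nonzero homomorphism between our stable objects is an isomorphism. An isomorphism between objects of the same graded type cannot shift the grading. So $H^2$ vanishes everywhere, and $\mathcal E$ is represented by a map of vector bundles $\mathcal E^0\to\mathcal E^1$.

Restricting to the diagonal shows that $F$ has pure dimension $n=\operatorname{rk}\mathcal E^1-\operatorname{rk}\mathcal E^0+1$. The kernel of the map has dimension at most one at each point. Its degeneracy scheme therefore parametrises pairs of families that locally admit a nowhere vanishing graded homomorphism. Such a homomorphism is an isomorphism, so this scheme is the reduced diagonal. By the Porteous formula,
$$[\Delta_F]=c_n(\mathcal E^1-\mathcal E^0).$$

By the Künneth formula over $\Bbbk$, we get $[\Delta_F]=\sum a_j\otimes b_j$ with all $a_j,b_j$ in the image of $H^*_G(Y)$. The diagonal acts as the identity correspondence, so the $b_j$ span $H^*(F)$. ∎

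### 5.2. Quiver varieties

Orient the quiver without oriented cycles, which is possible because it has no edge loops. Put
$$X=\bigoplus_{a\to b}\operatorname{Hom}(V_a,V_b)\oplus\bigoplus_a\operatorname{Hom}(W_a,V_a),\qquad G=\prod_aGL(V_a).$$
Then $\mathbb C[X]^G=\mathbb C$. For a generic character $\chi$, let $\widetilde M$ be the $\chi$-semistable locus in $\mu^{-1}(0)$. It is a principal $G$-bundle over $M$. The action is $t\cdot(x,\xi)=(x,t\xi)$. The core is the common zero set of the invariant functions that are homogeneous of positive degree in $\xi$.

For a cocharacter $\rho$ of $G$, define
$$t\star(x,\xi)=\rho(t)(x,t^{-1}\xi).$$
Then $\pi(t\star z)=t^{-1}\cdot\pi(z)$. Subscripts will denote $\rho$-weights. The limit $z_0=\lim_{t\to0}t\star z$ exists exactly for $z$ in
$$T^+=X_{\ge0}\oplus(X^*)_{\ge1},$$
and the fixed subspace is $T^0=X_0\oplus(X^*)_1$.

Since $G$ acts freely on $\widetilde M$, the fixed locus of $M$ is the disjoint union of the sets $F_\rho=\pi(T^0\cap\widetilde M)$, indexed by conjugacy classes of cocharacters. The corresponding attracting set is
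$$L_\rho=\pi\{z\in T^+\cap\widetilde M:z_0\in\widetilde M\}.\tag{6}$$
The inclusion $\supset$ is clear. For the converse, $d\pi$ is surjective on each weight space at a $\star$-fixed point. So the right side contains a neighbourhood of $F_\rho$ in $L_\rho$. It is also $\mathbb C^*$-invariant, and hence equals $L_\rho$.

Let $G_{\ge0}$ be the parabolic subgroup of those $g$ for which $\rho(t)g\rho(t)^{-1}$ converges as $t\to0$. Take
$$Y_\rho=G\times_{G_{\ge0}}X_{\ge0}\longrightarrow X,\qquad e(\rho)=\langle\chi,\rho\rangle.$$
The annihilator of $X_{\ge0}$ is $(X^*)_{\ge1}$. Since $\mu(z)=0$, it follows that, as schemes,
$$\Phi_\rho(z)=\{gG_{\ge0}:g^{-1}z\in T^+\}.$$

**Hypothesis 1.** Let $h$ be a semi-invariant of weight $\chi^n$, homogeneous of degree $d$ in $\xi$. Then
$$h(t\star z)=t^{\,ne(\rho)-d}h(z).$$
So if $z\in T^+\cap\widetilde M$ and $h(z)\ne0$, then $d\le ne(\rho)$, with equality exactly when $h(z_0)\ne0$.

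Taking $n=0$ shows that $\pi(z)$ lies in the core, say in $L_{\rho'}$. By (6) for $\rho'$, there is an $h$ with $n>0$, $h(z)\ne0$ and $d=ne(\rho')$. Hence $e(\rho')\le e(\rho)$. If equality holds, then $h(z_0)\ne0$, so $z_0$ is semistable and $\pi(z)\in L_\rho$.

**Hypothesis 2.** Let $\pi(z)\in L_\rho$. By (6) we may assume $z\in T^+$. Suppose that also $gz\in T^+$. By the previous paragraph, both $z$ and $gz$ have semistable limits. The element $\rho(t)g\rho(t)^{-1}$ takes $t\star z$ to $t\star gz$. Since $\widetilde M$ is a principal bundle, this element converges as $t\to0$. So $g\in G_{\ge0}$, and $\Phi_\rho(z)$ is one point.

Its tangent space is $\{a\in\mathfrak g/\mathfrak g_{\ge0}:az\in T^+\}$. If $a$ has lowest component $a_j\ne0$ with $j<0$, then the component of $az$ of $\star$-weight $j$ is $a_jz_0$. This is nonzero by freeness. So the tangent space vanishes.

**Hypothesis 3.** Replace the framing by one extra vertex of dimension one, as in [CB]. Points of $F_\rho$ then become graded stable modules over a preprojective algebra. The terms of $\mathcal E$ are sums of homomorphism bundles between the $\rho$-weight spaces of the $V_a$. These weight spaces are representations of the Levi quotient of $G_{\ge0}$, so they define equivariant bundles on $Y_\rho$. Lemma 5.1 applies.

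### 5.3. Higgs bundles

We first recall a computation that goes back to Laumon [La].

Let $X$ map smoothly to the stack of coherent sheaves on a curve $\Sigma$. Let $Y\to X$ parametrise filtrations $0=E_0\subset\dots\subset E_l=E$ by subsheaves, not necessarily saturated, whose quotients have prescribed ranks and degrees. This is a relative flag Quot scheme, so it is projective over $X$. The stack of such filtrations is an iterated vector bundle stack over the product of the stacks of the quotients. It is therefore smooth and irreducible. In particular, $Y$ is smooth.

**Lemma 5.2.** For the covector given by $\phi\in\operatorname{Hom}(E,E\otimes K_\Sigma)=\operatorname{Ext}^1(E,E)^*$, the scheme $\Phi$ parametrises the filtrations with $\phi(E_j)\subset E_{j-1}\otimes K_\Sigma$ for all $j$.

*Proof.* The tangent complex of the stack of filtrations is the cone of
$$\bigoplus_{j\le l}R\!\operatorname{Hom}(E_j,E_j)\to\bigoplus_{j<l}R\!\operatorname{Hom}(E_j,E_{j+1}).$$
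By Serre duality, $df^*\phi$ vanishes exactly when $(0,\dots,0,\phi)$ is in the image of
$$\bigoplus_{j<l}\operatorname{Hom}(E_{j+1},E_j\otimes K_\Sigma)\to\bigoplus_{j\le l}\operatorname{Hom}(E_j,E_j\otimes K_\Sigma),\qquad(\psi_j)\mapsto(\psi_{j-1}-\psi_j|_{E_j}),$$
where $\psi_0=\psi_l=0$. This is the stated condition. Relative Serre duality gives the same computation over any base scheme. ∎

Now fix coprime $r$ and $d$. Choose $n$ so large that $E(n)$ is globally generated with $H^1(E(n))=0$ for every stable Higgs bundle $(E,\phi)$ of rank $r$ and degree $d$. Let $X$ be the open subset of a Quot scheme that parametrises bundles with these two properties, together with a basis of $H^0(E(n))$ up to scale. Let $G$ be the corresponding projective linear group. The stable Higgs fields form an open set $\widetilde M\subset\mu^{-1}(0)$, and we are in the setting of §4.

A fixed point is a graded Higgs bundle $\bigoplus_{j=1}^lQ_j$, with all $Q_j\ne0$ and $\phi(Q_j)\subset Q_{j-1}\otimes K_\Sigma$. Its type $\tau$ is the list of ranks and degrees of the $Q_j$.

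By [HH, §3], a Higgs bundle lies in $L_\tau$ exactly when $\phi$ lowers a filtration of type $\tau$ by subbundles whose associated graded Higgs bundle is stable. Let $Y_\tau$ be the scheme of all filtrations of type $\tau$. It is connected, because it is smooth with connected fibres over an open part of the stack of filtrations. Put
$$\delta(A)=d\operatorname{rk}A-r\deg A,\qquad e(\tau)=\sum_j\delta(E_j).$$
For an invariant subsheaf $A$ of a stable Higgs bundle, $\delta(A)\ge0$. Equality holds only if $A$ is zero or the whole bundle.

**Hypothesis 1 and uniqueness.** Suppose that $\phi$ lowers a filtration $E_\bullet$ of type $\tau$. Then $\phi$ is nilpotent, so $(E,\phi)$ lies in the core, say in $L_{\tau'}$. Let $E'_\bullet$ be a filtration of type $\tau'$ as above, with stable associated graded. Extend both filtrations to all integer indices, and put $B_{j,k}=\operatorname{gr}_j\operatorname{gr}'_kE$.

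For $a\in\mathbb Z$, the subsheaf
$$A^a=\bigoplus_k\operatorname{im}\big(E_{k+a}\cap E'_k\to\operatorname{gr}'_kE\big)$$
of $\operatorname{gr}'E$ is invariant, and $\delta(A^a)=\sum_{j-k\le a}\delta(B_{j,k})$. Since $\delta(E)=0$, summation by parts gives
$$e(\tau)-e(\tau')=-\sum_{j,k}(j-k)\,\delta(B_{j,k})=\sum_a\delta(A^a)\ \ge0.$$

If equality holds, each $A^a$ is zero or everything. Then $B_{j,k}$ is nonzero for only one value of $j-k$, so the two filtrations agree up to a shift. Both have their first nonzero step at index $1$, so they are equal. This proves hypothesis 1, and shows that $\Phi_\tau(z)$ is a single point when $\pi(z)\in L_\tau$.

**Reducedness.** At that point, filter $\mathcal End\,E$ by the amount by which an endomorphism raises the filtration. A tangent vector to $\Phi_\tau(z)$ is a section $a$ of $\mathcal End\,E/\mathcal End_{\le0}E$ whose local lifts satisfy $[a,\phi]\in\mathcal End_{\le-1}E\otimes K_\Sigma$.

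If $a\ne0$, its leading term is a nonzero endomorphism of $\operatorname{gr}E$ of positive degree that commutes with $\operatorname{gr}\phi$. This contradicts stability. Hypothesis 2 follows.

**Hypothesis 3.** Scalars act with the coprime weights $r$ and $d+r(1-g)$ on the lines $\det E|_p$ and $\det R\Gamma(E)$, where $p\in\Sigma$. After a twist by a combination of these lines, the universal bundle on $X\times\Sigma$ is therefore $G$-equivariant. So are the universal quotients $Q_j$ on $Y_\tau\times\Sigma$.

In K-theory,
$$[\mathcal E]=\sum_j[R\!\operatorname{Hom}(Q_j,Q'_j)]-\sum_j[R\!\operatorname{Hom}(Q_j,Q'_{j-1}\otimes K_\Sigma)].$$
The right side is defined equivariantly on $Y_\tau\times Y_\tau$, so Lemma 5.1 applies.

### 5.4. Hilbert schemes

A point of $\operatorname{Hilb}^n(T^*\Sigma)$ is a triple $(T,\phi,v)$. Here $T$ is a torsion sheaf of length $n$ on $\Sigma$, $\phi:T\to T\otimes K_\Sigma$ is a homomorphism, and the section $v$ generates $T$ as a module over $\mathcal O_{T^*\Sigma}$.

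Let $X'$ be the smooth quasi-projective variety of length-$n$ torsion sheaves with a basis of global sections. It has dimension $n^2$. Put $X=X'\times\mathbb C^n$ and $G=GL_n$, and let $\widetilde M$ be the bundle of bases of $H^0(T)$ over the Hilbert scheme.

Map $\widetilde M$ to $T^*X'\times T^*\mathbb C^n$ by $((T,\phi),(v,0))$. This map is injective and lands in the part of $\mu^{-1}(0)$ with trivial stabilisers. There $\mu^{-1}(0)$ is smooth of dimension $n^2+2n=\dim\widetilde M$, so the map is an open embedding. The tautological form agrees with the standard one where the $n$ points have distinct images in $\Sigma$, and hence everywhere. So §4 applies.

Let $I$ be the ideal of the zero section of $T^*\Sigma$. The core consists of the subschemes supported on the zero section. For such a subscheme the limit as $t\to\infty$ is $\bigoplus_jI^jT/I^{j+1}T$. Its type is the partition $\nu=(n_0\ge n_1\ge\cdots)$ formed by the lengths of these summands. The fixed piece $F_\nu$ consists of chains of effective divisors $D_0\ge D_1\ge\cdots$ of degrees $n_j$, so
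$$F_\nu\cong\prod_j\operatorname{Sym}^{n_j-n_{j+1}}\Sigma.$$

Let $Y_\nu\to X$ parametrise filtrations $T=T^0\supset T^1\supset\cdots$ whose quotients have lengths $n_j$. Put
$$e(\nu)=\sum_j jn_j=\sum_{j\ge1}\operatorname{length}T^j.$$

By Lemma 5.2, $\Phi_\nu(z)$ is defined by the conditions $IT^j\subset T^{j+1}$. These force $I^jT\subset T^j$. So if $\Phi_\nu(z)$ is nonempty, then $\pi(z)\in L_{\nu'}$ for some $\nu'$ with $e(\nu')\le e(\nu)$. Equality holds only if $T^j=I^jT$ for all $j$. This proves hypothesis 1.

If $\pi(z)\in L_\nu$, then over any base scheme $T/I^jT\to T/T^j$ is a surjection of locally free modules of the same rank over the base. It is therefore an isomorphism. This proves hypothesis 2.

By Macdonald [Mac], the integral cohomology of a symmetric power of $\Sigma$ is torsion free and is generated by the Künneth components of the class of the universal divisor. Hence $H^*(F_\nu)$ is generated by the Künneth components of the classes $[D_j]-[D_{j+1}]$. These come from $Y_\nu$, through the invariant maps to $\operatorname{Sym}^{n_j}\Sigma$ that record the supports of $T^j/T^{j+1}$. This proves hypothesis 3 and completes the proof of Theorem B. ∎

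## 6. Proof of Theorem C

We use three published results.

* **Ganatra–Pardon–Shende** [GPS, Theorem 1.4 and the discussion after it]. Let $M$ be a stably polarised real analytic Liouville manifold with subanalytic isotropic skeleton $\mathfrak L$. If $M$ is Weinstein up to deformation, then
$$\operatorname{Perf}\mathcal W(M)^{op}\simeq\mu sh_{\mathfrak L}(\mathfrak L)^c.$$
Here $\mathcal W$ is the wrapped Fukaya category and $\mu sh$ is the sheaf of categories of microsheaves [NS]. On a cotangent bundle with its fibre polarisation, microsheaves are ordinary sheaves on the base.
* **Ganatra** [Ga], with generation by cocores [CDGG]. For Weinstein $M$, the group $SH^*(M)$ is the Hochschild cohomology of $\mathcal W(M)$.
* **Viterbo's theorem** [Ab]. In characteristic two, $SH^*(T^*S)\cong H_{\dim_{\mathbb R} S-*}(\mathcal LS)$, where $\mathcal LS$ is the free loop space of the closed manifold $S$.

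### 6.1. Attaching a holomorphic handle

Let $S$ be a smooth projective surface, and let $\Gamma\subset\mathbb P(T^*S)$ be a smooth closed Legendrian curve with components $\Gamma_1,\dots,\Gamma_\ell$. Let $\overline T=T^*S\cup\mathbb P(T^*S)$ be the fibrewise projective completion. The complement of the zero section in $\overline T$ is a line bundle over $\mathbb P(T^*S)$. Write $s$ for a local fibre coordinate of this line bundle.

Let $I_1$ be the ideal of $\Gamma$ in $\mathbb P(T^*S)$. Let $I_2\subset I_1$ consist of the functions whose differentials annihilate the contact planes along $\Gamma$. Define
$$M=\operatorname{Spec}_{\overline T}\ \mathcal O_{\overline T}\,[\,I_1/s,\ I_2/s^2\,],$$
where no modification is made over $T^*S$. This variety is affine over $\overline T$, hence quasi-projective. It contains $T^*S$ as a dense open set, and the scaling action extends to it. It has no points over $\mathbb P(T^*S)\setminus\Gamma$.

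Near a point of $\Gamma$, choose holomorphic Darboux coordinates $(a,p,z)$ in which $\Gamma=\{p=z=0\}$ and the tautological form is $(dz-p\,da)/s$. Then $I_1=(p,z)$ and $I_2=(p^2,z)$. So $M$ is smooth, with coordinates
$$a,\qquad p'=p/s,\qquad z'=z/s^2,\qquad s,$$
of weights $0,1,2,-1$. The tautological form becomes
$$s\,dz'+2z'\,ds-p'\,da.$$
Its differential $dz'\wedge ds-dp'\wedge da$ is nondegenerate.

The fixed locus is $S\sqcup\Gamma$. As $t\to0$, points of $T^*S$ converge to $S$, and points with $s=0$ converge to $\Gamma$. Thus $M$ is a weight-one SHS manifold. Its core is $S\cup L_1\cup\dots\cup L_\ell$, where $L_j=\{p'=z'=0\}$ is the punctured cone over $\Gamma_j$, completed at infinity by $\Gamma_j$. In particular, $b_4(M)=\ell+1$.

### 6.2. The curve

Let $S=\mathbb F_4$ be the projective completion of $\mathcal O_{\mathbb P^1}(4)$, with charts $(x,y)$ and $(1/x,\,y/x^4)$. Consider the curve
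$$D:\quad y^2=x^3(x-1)^2.$$
It has the same equation in both charts. It is rational, with one node and two cusps. The involution that exchanges the charts exchanges the cusps.

In the first chart, $D$ and its slope are parametrised by
$$x=t^2,\qquad y=t^3(t^2-1),\qquad \frac{dy}{dx}=\frac{5t^3-3t}{2}.\tag{7}$$
These formulas show that the Legendrian lift of $D$ is an embedded $\mathbb P^1$. They also show that the conormal variety of $D$, the closure of the conormal bundle of its smooth part, contains no nonzero multiple of $dx$.

Put $\Delta=\{|x|<2\}$ and $B=\{|y|\le9\}$. Over $\Delta$, the curve $D$ lies in the interior of $\Delta\times B$.

Let $D_j$ be the translate of $D$ by a section $\sigma_j\in H^0(\mathcal O(4))$, and let $\Gamma_j$ be its Legendrian lift. Choose the $\sigma_j$ so that:

* the translates of $\overline\Delta\times B$ are pairwise disjoint;
* the $\Gamma_j$ are pairwise disjoint.

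The first condition is open and can be satisfied. The second is generic, since an intersection over a given $x$ imposes two conditions on the $1$-jet of $\sigma_j-\sigma_k$, while $x$ varies in a curve. Let $M$ be the resulting manifold.

### 6.3. The new components support no microsheaves

**Lemma 6.1.** Let $\mathcal F$ be a complex of sheaves near $\Delta\times B$, with no finiteness assumption. Suppose that its microsupport lies in the union of the zero section and the conormal variety of $D$. Then its microstalk at a general point of that conormal variety is zero.

*Proof.* For $\theta\in\mathbb R$, put
$$B_\theta=\{y\in B:\operatorname{Re}(e^{-i\theta}y)\le0\},\qquad p_\theta=-9e^{i\theta}.$$
Let $\mathcal F_x$ be the restriction of $\mathcal F$ to $\{x\}\times B$, and define
$$V(x,\theta)=H^*(B,p_\theta;\mathcal F_x),\qquad W(x,\theta)=H^*(B_\theta,p_\theta;\mathcal F_x).$$

The microsupport of $\mathcal F$ contains no nonzero multiple of $dx$, and $\mathcal F$ is locally constant near $\Delta\times\partial B$. By the microsupport estimate for proper direct images [KS, Proposition 5.4.4], the groups $V(x,\theta)$ form a local system on $\Delta\times\mathbb R$. We identify them all with one graded vector space $V$.

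Let $\Omega\subset\Delta\times\mathbb R$ be the set where the two points $\pm y$ of $D$ over $x$ satisfy $\operatorname{Re}(e^{-i\theta}y)\ne0$. Over $\Omega$, the half-disc $B_\theta$ meets $D$ transversely in exactly one point, which is interior. So $W$ is a local system on $\Omega$, and up to shift its stalk is the microstalk in question. The subspace
$$A(x,\theta)=\ker\big(V\to W(x,\theta)\big)$$
is therefore locally constant on $\Omega$.

The set $\Omega$ is connected. Indeed, by (7) it is homeomorphic to
$$\{(t,\theta):|t|^2<2,\ \operatorname{Re}(e^{-i\theta}y(t))<0\}.$$
This retracts onto the $\mathbb Z$-cover of $\{|t|^2<2\}\setminus\{0,\pm1\}$ defined by $\arg y$. That cover is connected, because $y$ has a simple zero at $t=1$. Hence $A(x,\theta)$ is a single subspace $A\subset V$.

Now choose $x$ with $y\ne0$, and choose $\theta$ with $\operatorname{Re}(e^{-i\theta}y)=0$. For small $\varepsilon>0$, consider the half-discs $B_\pm=B_{\theta\pm\varepsilon}$. Their intersection is a sector that contains $p_\theta$ and $p_{\theta\pm\varepsilon}$, but neither of the points $\pm y$. So
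$$H^*(B_+\cap B_-,p_\theta;\mathcal F_x)=0.$$
The closure of $B\setminus(B_+\cup B_-)$ is another sector avoiding $\pm y$, and it retracts onto its two bounding radii. So restriction from $B$ to $B_+\cup B_-$ is an isomorphism on cohomology.

The Mayer–Vietoris sequence now gives an isomorphism
$$V\xrightarrow{\ \sim\ }W(x,\theta+\varepsilon)\oplus W(x,\theta-\varepsilon).$$
The kernels of the two projections are complementary, and both equal $A$. Hence $V=0$ and $W=0$. ∎

### 6.4. The hypotheses of the comparison theorem

The manifold $M$ is real analytic, and its core is an algebraic Lagrangian subvariety.

**$M$ is Weinstein up to deformation.** The Liouville field is the gradient of a Morse–Bott moment map [Z, Lemma 1.4], which is bounded below. Add a nondecreasing unbounded function of $R$ that vanishes near the core. This gives an exhausting Morse–Bott function $h$ whose gradient, for a suitable metric, is the Liouville field.

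Thus $\lambda=dh\circ\Psi$ for a bundle automorphism $\Psi$ of $TM$. Let $h'$ be a Morse function that is a small compactly supported perturbation of $h$. Then $dh'\circ\Psi$ is a nearby Liouville form whose Liouville field is gradient-like for $h'$.

**$M$ is stably polarisable.** We must show that $TM$ is stably the complexification of a real bundle. The holomorphic structure on $TM$ is homotopic to one compatible with $d\lambda$ [Z, §1.3], so we may compute with it.

The manifold $M$ is simply connected, since it contains $T^*S$ as a Zariski open set. Its homology is free and lies in degrees $0,2,4$. So it is homotopy equivalent to a complex with cells in these dimensions. Since $c_1=0$, the bundle $TM$ is pulled back from the wedge of $4$-spheres obtained by collapsing the $2$-skeleton. A bundle on $S^4$ is stably a complexification exactly when $c_2$ is even. It therefore suffices to show that $c_2(TM)$ is even on each core component.

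On $S$ its value is $2c_2(S)-c_1(S)^2=0$.

For $\overline{L_j}$, consider the normalisation $\nu:\widetilde L\to M$. The surface $\widetilde L$ is a $\mathbb P^1$-bundle over $\Gamma_j\cong\mathbb P^1$, so $\operatorname{ch}_2(T\widetilde L)=0$. The map $\nu$ is a Lagrangian immersion except at the two points of the zero section over the cusps. Hence the complex
$$T\widetilde L\to\nu^*TM\to T^*\widetilde L$$
is a short exact sequence away from those two points.

It follows that $c_2(\nu^*TM)=-\operatorname{ch}_2(\nu^*TM)$ is, up to sign, the sum of the local Euler characteristics of this complex at the two points. The two germs are isomorphic, by the involution exchanging the cusps. So the sum is even.

### 6.5. Conclusion

Fix a stable polarisation of $M$, and take an object of $\mu sh_{\mathfrak L}(\mathfrak L)$. Restrict it to the contractible open set $T^*\mathbb C^2\subset T^*S\subset M$. There the polarisation is homotopic to the fibre polarisation. So the restriction is a complex of sheaves on $\mathbb C^2$, microsupported in the union of the zero section and the conormal varieties of the $D_j$.

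Apply Lemma 6.1 in each translate of $\Delta\times B$. It shows that the microstalk vanishes at a general point of each $L_j$. Each $L_j$ is a connected smooth Lagrangian that is open in $\mathfrak L$, so the object vanishes along all of $L_j$. Hence
$$\mu sh_{\mathfrak L}(\mathfrak L)=\mu sh_S(S).$$

The right side depends only on the neighbourhood $T^*S$ of $S$. Apply [GPS] to $M$, and to $T^*S$ with the restricted polarisation. This gives
$$\operatorname{Perf}\mathcal W(M)\simeq\operatorname{Perf}\mathcal W(T^*S).$$
The polarisation affects these categories only through gradings and signs. Gradings are unique because $H^1=0$, and signs play no role in characteristic two.

Taking Hochschild cohomology gives $SH^*(M)\cong SH^*(T^*S)$. Since $S$ is simply connected,
$$SH^4(M)\cong H_0(\mathcal LS)=\Bbbk,$$
whereas $b_4(M)=\ell+1$. ∎

## References

* [Ab] M. Abouzaid, *Symplectic cohomology and Viterbo's theorem*, IRMA Lect. Math. Theor. Phys. 24 (2015).
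* [Be] A. Beauville, *Sur la cohomologie de certains espaces de modules de fibrés vectoriels*, in Geometry and Analysis (Bombay, 1992).
* [CB] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001).
* [CDGG] B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini, R. Golovko, *Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors*, Ann. Sci. Éc. Norm. Supér. 57 (2024).
* [Ch] Yu. Chekanov, *Lagrangian intersections, symplectic energy, and areas of holomorphic curves*, Duke Math. J. 95 (1998).
* [EL] T. Etgü, Y. Lekili, *Koszul duality patterns in Floer theory*, Geom. Topol. 21 (2017).
* [ES] G. Ellingsrud, S. A. Strømme, *Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$*, J. Reine Angew. Math. 441 (1993).
* [Ga] S. Ganatra, *Symplectic cohomology and duality for the wrapped Fukaya category*, arXiv:1304.7312.
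* [GPS] S. Ganatra, J. Pardon, V. Shende, *Microlocal Morse theory of wrapped Fukaya categories*, Ann. of Math. 199 (2024); arXiv:1809.08807.
* [HH] T. Hausel, N. Hitchin, *Very stable Higgs bundles, equivariant multiplicity and mirror symmetry*, Invent. Math. 228 (2022); arXiv:2101.08583.
* [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
* [La] G. Laumon, *Un analogue global du cône nilpotent*, Duke Math. J. 57 (1988); and *Faisceaux automorphes liés aux séries d'Eisenstein*, in Automorphic Forms, Shimura Varieties, and L-functions I (1990).
* [Lu] G. Lusztig, *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991).
* [Mac] I. G. Macdonald, *Symmetric products of an algebraic curve*, Topology 1 (1962).
* [Maf] A. Maffei, *Quiver varieties of type A*, Comment. Math. Helv. 80 (2005).
* [MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.
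* [Na] H. Nakajima, *Quiver varieties and finite-dimensional representations of quantum affine algebras*, J. Amer. Math. Soc. 14 (2001).
* [NR] M. S. Narasimhan, S. Ramanan, *Deformations of the moduli space of vector bundles over an algebraic curve*, Ann. of Math. 101 (1975).
* [NS] D. Nadler, V. Shende, *Sheaf quantization in Weinstein symplectic manifolds*, arXiv:2007.10154.
* [Se] P. Seidel, *A biased view of symplectic cohomology*, Current Developments in Mathematics 2006.
* [Sh] V. Shende, *Microsheaves from Hitchin fibers via Floer theory*, arXiv:2108.13571.
* [SS] F. Sala, O. Schiffmann, *Cohomological Hall algebra of Higgs sheaves on a curve*, Algebr. Geom. 7 (2020).
* [SV] O. Schiffmann, E. Vasserot, *On cohomological Hall algebras of quivers: generators*, J. Reine Angew. Math. 760 (2020).
* [WW1] K. Wehrheim, C. Woodward, *Pseudoholomorphic quilts*, J. Symplectic Geom. 13 (2015); arXiv:0905.1369.
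* [WW2] K. Wehrheim, C. Woodward, *Orientations for pseudoholomorphic quilts*, arXiv:1503.07803.
* [Yu] J. Yuan, *Eisenstein sheaves, Hall categories, and canonical bases*, arXiv:2612.17021.
* [Z] F. Živanović, *Exact Lagrangians from contracting $\mathbb C^*$-actions*, arXiv:2206.06361.
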